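# Courant Algebroids: Cohomology and Diophantine Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the standard cohomology of a class of regular Courant algebroids on closed solvmanifolds. To every integer polynomial $P$ we attach a foliation $F$ such that the Betti numbers of $F\oplus F^*$ count the positive integer zeros of $P$, while the naive cohomology is that of a torus. It follows that no algorithm decides whether the naive and the standard cohomology of a Courant algebroid agree, even for generalized exact Courant algebroids on closed manifolds of one fixed dimension. Finite dimensionality, finite generation and rationality of the Poincaré series are undecidable as well. Finally, we construct a line of matched pairs whose cohomology jumps exactly on a prescribed recursively enumerable set.

## 1 Introduction

Courant algebroids were defined by Liu, Weinstein and Xu [LWX] as doubles of Lie bialgebroids. Roytenberg [R] encoded a Courant algebroid $E$ in a cubic Hamiltonian on a graded symplectic manifold and thereby obtained its standard cohomology $H^\bullet_{std}(E)$. The standard complex has generators of degree 2. Unlike the complex of a Lie algebroid, it is therefore unbounded.

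Stiénon and Xu [SX] introduced a bounded substitute, the naive cohomology, together with a comparison map
$$\phi\colon H^\bullet_{naive}(E)\to H^\bullet_{std}(E).$$
They conjectured that $\phi$ is an isomorphism when $E$ is transitive. Ginot and Grützmann proved this and went on to study Courant algebroids with split base [GG, Gr]. They noted that their method does not cover foliations with dense leaves. For an arbitrary regular Courant algebroid, Cai, Chen and Xiang [CCX] replaced the standard complex by a Chevalley–Eilenberg complex with coefficients in the symmetric algebra of the normal bundle. This complex is smaller, but still unbounded.

Two questions remain. For which $E$ is $\phi$ an isomorphism? When it is not, can the standard cohomology at least be described by finitely many generators, say on a closed manifold when all Betti numbers are finite?

We show that the first question has no effective answer and that the answer to the second is no. Both statements hold already for the doubles $F\oplus F^*$ of foliations. Given $P\in\mathbb Z[k_1,\dots,k_n]$, write
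$$Z(P)=\{k\in\mathbb Z_{>0}^n : P(k)=0\},\qquad |k|=k_1+\dots+k_n .$$
Theorem 4.3 constructs a foliation $F$ on a closed connected manifold with
$$\sum_q \dim H^q_{std}(F\oplus F^*)\,t^q=(1+t)^{2n+4}\Big(1+(1+t)\sum_{k\in Z(P)}t^{2|k|-n+3}\Big).$$
The naive cohomology accounts for the term $(1+t)^{2n+4}$. Thus the conclusion of the Stiénon–Xu conjecture holds for $F\oplus F^*$ exactly when $P=0$ has no solution in positive integers. In these examples each single group $H^q_{std}$ is computable. The undecidability concerns the cohomology in all degrees at once.

Several ingredients have precedents. Anick [An] encoded Diophantine equations in Hilbert series of algebras and in loop space homology. Encoding them by Euler operators goes back to Adler [Ad], and we use Higman's linearization of polynomials [Hi]. Our lattices come from units of a number field, as in the Anosov examples of Borel and Smale [Sm]. Fourier computations of leafwise cohomology related to Proposition 3.4 appear in [ET, DD].

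Our construction adds two things. The first is a choice of foliation that removes the unwanted contributions of Galois conjugates, so that a prescribed weight space of a Lie algebra cohomology is realized exactly, up to an explicit finite-dimensional factor. The second is a nilpotent Lie algebra for which this weight space consists of the constants and one pair of classes for each zero of $P$.

The paper is organized as follows. Section 2 recalls the two cohomologies and the facts we need about Diophantine sets. Section 3 constructs the foliations and computes the cohomology of their doubles. Section 4 applies this computation to Diophantine equations, first for generalized exact Courant algebroids and then for matched pairs.

## 2 Basic notions

All manifolds and sections are smooth, and all cohomology has real coefficients.

### 2.1 Courant algebroids and their cohomology

We only need doubles of Lie algebroids. Let $A\to M$ be a Lie algebroid with differential $d_A$. Its *double* is the Courant algebroid $E=A\oplus A^*$ with the natural pairing, the anchor $\rho(X+\alpha)=\rho_A(X)$, and the bracket
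$$(X+\alpha)\diamond(Y+\beta)=[X,Y]+\mathcal L_X\beta-\iota_Yd_A\alpha .$$
If $A=F\subset TM$ is tangent to a foliation, then $E$ is regular and *generalized exact* in the sense of [GG], with zero Ševera class.

The minimal symplectic realization of $E$ is $T^*[2]A[1]$. Its functions form the graded symmetric algebra, over $\Gamma(\Lambda A^*)$, of the module of graded derivations of $\Gamma(\Lambda A^*)$. A derivation of degree $q$ is a function of degree $q+2$, and $X\in\Gamma(A)$ is identified with $\iota_X$. The cubic Hamiltonian is the lift of $d_A$. Its Hamiltonian vector field $Q$ therefore acts as $d_A$ on $\Gamma(\Lambda A^*)$ and as $[d_A,\cdot\,]$ on derivations.

**Definition 2.1** ([R, SX]). The *standard cohomology* $H^\bullet_{std}(E)$ is the cohomology of this algebra with respect to $Q$. The *naive cohomology* $H^\bullet_{naive}(E)$ is the cohomology of the subcomplex $\Gamma(\Lambda\ker\rho)$. The inclusion induces the map $\phi$.

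When the Betti numbers are finite, we write $\Pi_{std}(E)=\sum_q\dim H^q_{std}(E)\,t^q$, and likewise $\Pi_{naive}(E)$.

### 2.2 Lie algebra cohomology

For a module $U$ over a Lie algebra $\mathfrak f$, let $C(\mathfrak f,U)=\Lambda\mathfrak f^*\otimes U$ be the Chevalley–Eilenberg complex. Each $z\in\mathfrak f$ acts on it by $L_z=d\iota_z+\iota_zd$.

**Lemma 2.2.** *If $L_z$ is bijective for some $z\in\mathfrak f$, then $H^\bullet(\mathfrak f,U)=0$.*

*Proof.* The map induced by $L_z$ in cohomology is both bijective and zero. ∎

### 2.3 Diophantine sets

**Theorem 2.3** (Davis–Putnam–Robinson–Matiyasevich, see [D]). *For every recursively enumerable set $\Sigma\subset\mathbb Z_{>0}$ there is a polynomial $P\in\mathbb Z[k_1,\dots,k_n]$ with $\Sigma=\{k_1: k\in Z(P)\}$.*

**Definition 2.4.** A *pencil of size $\ell$* for $P$ is a list of integer $\ell\times\ell$ matrices $B_0,\dots,B_n$ such that, for every $k\in\mathbb Z^n$, the matrix
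$$B(k)=B_0-\sum_{i=1}^nk_iB_i$$
has corank one if $P(k)=0$ and is invertible over $\mathbb Q$ otherwise.

**Lemma 2.5** (Higman [Hi]). *Every $P$ has a pencil, which can be computed from $P$.*

*Proof.* Elementary row and column operations over $\mathbb Z[k]$ transform
$$\begin{pmatrix}f&g\\-h&1\end{pmatrix}\quad\text{into}\quad\begin{pmatrix}f+gh&0\\0&1\end{pmatrix}.$$
Hence a term $gh$ in any entry of a square matrix can be removed by adding a row and a column containing $g$, $-h$ and $1$. This changes the corank at no point $k$. Start with the matrix $(P)$ and repeatedly split a monomial of degree at least two into two factors of smaller degree. After finitely many steps all entries have degree at most one. ∎

## 3 Computation of the cohomology of homogeneous Courant algebroids

### 3.1 A Chevalley–Eilenberg model

Let $G$ be a Lie group, $\Gamma\subset G$ a discrete subgroup and $M=\Gamma\backslash G$. Left invariant vector fields identify $TM$ with $M\times\mathfrak g$. A subalgebra $\mathfrak f\subset\mathfrak g$ defines a foliation $F=M\times\mathfrak f$.

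**Definition 3.1.** Put $E=F\oplus F^*$. Given a character $\chi$ of $\mathfrak g$, form the Lie algebra $\mathfrak f\ltimes\mathbb Rc$ with $[h,c]=\chi(h)c$. Let it act on $M$ through $\mathfrak f$. We denote by $E_\chi$ the double of its action Lie algebroid.

Both $E$ and $E_\chi$ are regular, with anchor image $F$. Write $\mathbb R_\chi$ for the one-dimensional module given by $\chi$, and $S=\bigoplus_j S^j$ for the symmetric algebra. The next lemma is a special case of the model of [CCX]. We give a direct proof.

**Lemma 3.2.** *There are isomorphisms*
$$H^\bullet_{std}(E)\cong H^\bullet\big(\mathfrak f,\;C^\infty(M)\otimes S(\mathfrak g/\mathfrak f)\big),$$
$$H^\bullet_{std}(E_\chi)\cong H^\bullet\big(\mathfrak f,\;C^\infty(M)\otimes S(\mathfrak g/\mathfrak f)\otimes\Lambda(\mathbb R_\chi\oplus\mathbb R_{-\chi})\big),$$
*where $\mathfrak g/\mathfrak f$ has degree 2 and $\mathbb R_{\pm\chi}$ have degree 1. In both cases $\phi$ is the inclusion of the summand belonging to $S^0(\mathfrak g/\mathfrak f)$.*

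*Proof.* We treat $E_\chi$. For $E$, omit the generators belonging to $c$.

Let $h_i$ be a basis of $\mathfrak f$, and let $\eta^i,\kappa$ be dual to $h_i,c$. The standard complex is freely generated over $C^\infty(M)$ by $\eta^i$ and $\kappa$, by the contractions $\theta_{h_i},\theta_c$ of degree 1, and by the functions $p_v$ of degree 2, where $v$ runs through a basis of $\mathfrak g$. We extend $\theta$ and $p$ linearly. Commutators with $d_A$ give
$$Q\kappa=-\chi\kappa,\qquad Q\theta_c=\chi\theta_c,\qquad Qp_v=\sum_i\eta^ip_{[h_i,v]},$$
$$Q\theta_h=p_h-\chi(h)\kappa\theta_c+\sum_i\eta^i\theta_{[h_i,h]}\qquad(h\in\mathfrak f),$$
where in the first line $\chi$ stands for $\sum_i\chi(h_i)\eta^i$.

Replace $p_v$ by $p'_v=p_v-\chi(v)\kappa\theta_c$. Since $Q(\kappa\theta_c)=0$ and $\chi$ vanishes on $[\mathfrak g,\mathfrak g]$, we obtain
$$Qp'_v=\sum_i\eta^ip'_{[h_i,v]},\qquad Q\theta_h=p'_h+\sum_i\eta^i\theta_{[h_i,h]} .$$
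Thus the standard complex is the total complex of
$$C\big(\mathfrak f,\;C^\infty(M)\otimes\mathcal K\otimes\Lambda(\theta_c,\kappa)\big),$$
where $\mathcal K=S\mathfrak g\otimes\Lambda\mathfrak f$ is the Koszul complex of the inclusion $\mathfrak f\subset\mathfrak g$.

The projection $\mathcal K\to S(\mathfrak g/\mathfrak f)$ is an $\mathfrak f$-equivariant quasi-isomorphism. The filtration by the degree in the $\eta^i$ is finite, so the induced map of total complexes is a quasi-isomorphism too. The naive complex is generated over $C^\infty(M)$ by $\eta^i,\kappa,\theta_c$, and it is mapped isomorphically onto the $S^0$ summand. ∎

### 3.2 The solvmanifold of a graded pair

**Definition 3.3.** A *graded pair* is a finite-dimensional nilpotent Lie algebra $\mathfrak m=\bigoplus_{\gamma\in\mathbb Z^r}\mathfrak m_\gamma$ over $\mathbb Q$, graded by $\mathbb Z^r$, together with a graded subalgebra $\mathfrak n$. We call $\gamma$ the *weight*.

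We use the same letters for the real Lie algebras. The complex $C(\mathfrak n,S(\mathfrak m/\mathfrak n))$ is graded by weight, with dual vectors having opposite weights. A subscript $\gamma\in\mathbb R^r$ denotes the part of weight $\gamma$, which is zero unless $\gamma\in\mathbb Z^r$.

Choose a homomorphism $\tau\colon\mathbb Z^r\to\mathbb Z$ that is nonzero on every nonzero weight of $\mathfrak m$. Let $\mathfrak m_\le$ and $\mathfrak m_\ge$ be the sums of the weight spaces with $\tau\le0$ and $\tau\ge0$ respectively. Take three copies $\mathfrak m^1,\mathfrak m^2,\mathfrak m^3$ of $\mathfrak m$. Let the abelian Lie algebra
$$\mathfrak t=\{(h_1,h_2,h_3)\in(\mathbb R^r)^3:\ h_1+h_2+h_3=0\}$$
act on $\mathfrak m^\nu_\gamma$ by the scalar $\langle\gamma,h_\nu\rangle$. We define
$$\mathfrak g=\mathfrak t\ltimes(\mathfrak m^1\oplus\mathfrak m^2\oplus\mathfrak m^3),\qquad
\mathfrak f=\mathfrak t\ltimes(\mathfrak n^1\oplus\mathfrak m^2_\le\oplus\mathfrak m^3_\ge).\tag{3.1}$$
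Let $G=N\rtimes\exp\mathfrak t$ be the simply connected group of $\mathfrak g$.

To construct a lattice, fix a totally real cubic field, for instance the one generated by a root of $x^3-3x+1$. Let $\mathcal O$ be its ring of integers and $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ its real embeddings. Choose a homogeneous rational basis $z_1,\dots,z_D$ of $\mathfrak m$ with
$$[\mathfrak m,z_j]\subset\operatorname{span}(z_1,\dots,z_{j-1}).$$
After multiplying all $z_j$ by a sufficiently divisible integer, the Baker–Campbell–Hausdorff product has integer coefficients in this basis. Hence
$$\Gamma_N=\Big\{\exp\sum_{j,\nu}\sigma_\nu(a_j)z_j^\nu:\ a_j\in\mathcal O\Big\}$$
is a discrete subgroup of $N$.

Let $N_j$ be the normal subgroup of $G$ whose Lie algebra is spanned by the $z_l^\nu$ with $l\le j$. Then
$$N_j\big/N_{j-1}(\Gamma_N\cap N_j)\cong\mathbb R^3/\sigma(\mathcal O)\tag{3.2}$$
is a torus. By induction on $j$, the subgroup $\Gamma_N$ is cocompact in $N$.

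By Dirichlet's unit theorem, the vectors $(\log\sigma_\nu(u))_{\nu=1,2,3}$, where $u$ runs through the $r$-tuples of totally positive units, form a lattice $\Gamma_{\mathfrak t}\subset\mathfrak t$. The element belonging to $u$ multiplies $a_j$ by the unit $u^\gamma$, where $\gamma$ is the weight of $z_j$. So it normalizes $\Gamma_N$. Therefore $\Gamma=\Gamma_N\rtimes\exp\Gamma_{\mathfrak t}$ is a cocompact lattice, and
$$M=\Gamma\backslash G$$
is a closed connected manifold of dimension $2r+3\dim\mathfrak m$. It carries the foliation $F$ defined by $\mathfrak f$.

### 3.3 Reduction to constant coefficients

For $\gamma\in\mathbb R^r$ let $\chi_\gamma$ be the character of $\mathfrak g$ that vanishes on the three copies of $\mathfrak m$ and equals $-\langle\gamma,h_1\rangle$ on $\mathfrak t$.

**Proposition 3.4.** *Let $U=S^a(\mathfrak g/\mathfrak f)\otimes\mathbb R_{\chi_\gamma}$ with $a\ge0$. The inclusion of the constants induces an isomorphism*
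$$H^\bullet(\mathfrak f,U)\cong H^\bullet(\mathfrak f,C^\infty(M)\otimes U).$$

*Proof.* Let $\mathcal C_j$ be the space of smooth functions on $G$ that are invariant under left translation by $\Gamma$ and by $N_j$. These spaces are $\mathfrak g$-modules, and
$$C^\infty(M)=\mathcal C_0\supset\mathcal C_1\supset\dots\supset\mathcal C_D=C^\infty(\mathfrak t/\Gamma_{\mathfrak t})\supset\mathbb R .$$
By the long exact sequences, it suffices to show that each successive quotient, tensored with $U$, has no cohomology.

**Step 1: the quotients $\mathcal C_{j-1}/\mathcal C_j$.** The vector $z_j$ lies in $\mathfrak m_\le$ or in $\mathfrak m_\ge$. So $z=z_j^\nu$ belongs to $\mathfrak f$ for some $\nu\in\{2,3\}$. We claim that $z$ acts bijectively on $\mathcal C_{j-1}/\mathcal C_j$.

Let $\mathcal D$ be the space of smooth functions on $G$ that are left invariant under $N_{j-1}(\Gamma_N\cap N_j)$. For $v\in\mathbb R^3$ put $n(v)=\exp(v_1z_j^1+v_2z_j^2+v_3z_j^3)$. A function $f\in\mathcal D$ has Fourier coefficients
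$$f_\mu(g)=\int_{\mathbb R^3/\sigma(\mathcal O)}f(n(v)g)\,e^{-2\pi i\langle\mu,v\rangle}\,dv ,$$
where $dv$ has total mass one and $\mu$ runs through the lattice dual to $\sigma(\mathcal O)$. Integration by parts shows that the $f_\mu$ and all their derivatives decay faster than any power of $|\mu|$, uniformly on compact sets.

Write $g=g'\exp h$ with $g'\in N$. Put $\lambda(g)=e^{\langle\beta,h_\nu\rangle}$, where $\beta$ is the weight of $z_j$. Then $\operatorname{Ad}_gz\equiv\lambda(g)z$ modulo the Lie algebra of $N_{j-1}$, and $\lambda$ is left $N$-invariant. Hence the left invariant vector field $z$ satisfies
$$(zf)_\mu=2\pi i\,\mu_\nu\,\lambda\,f_\mu .$$

The dual lattice is the image under $\sigma$ of the inverse different, which is a fractional ideal. The norms $|\mu_1\mu_2\mu_3|$ of its nonzero elements are bounded below by some $C>0$. Consequently
$$|\mu_\nu|\ge C|\mu|^{-2}\qquad(\mu\ne0).$$
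Thus $z$ is bijective on $\mathcal D'=\{f\in\mathcal D:f_0=0\}$. Its inverse is
$$f\mapsto\sum_{\mu\neq0}\frac{f_\mu}{2\pi i\,\mu_\nu\lambda},$$
and this series converges locally uniformly with all derivatives.

Conjugation by $\Gamma$ acts on the torus (3.2) by automorphisms. Left translation by $\Gamma$ therefore preserves $\mathcal D$ and commutes with the averaging map $f\mapsto f_0$. It also commutes with $z$. So $z$ is bijective on $(\mathcal D')^\Gamma\cong\mathcal C_{j-1}/\mathcal C_j$, as claimed.

On $C(\mathfrak f,(\mathcal C_{j-1}/\mathcal C_j)\otimes U)$, the operator $L_z$ is the sum of this bijection and the action of $z$ on the finite-dimensional space $\Lambda\mathfrak f^*\otimes U$. The second operator is nilpotent and commutes with the first. Hence $L_z$ is bijective, and Lemma 2.2 applies.

**Step 2: the quotient $\mathcal C_D/\mathbb R$.** Choose $h\in\mathfrak t$ such that $|\langle\mu,h\rangle|\ge C|\mu|^{-b}$ for some $C,b>0$ and all nonzero $\mu$ in the lattice dual to $\Gamma_{\mathfrak t}$. Almost every $h$ has this property. The action of $h$ on $\Lambda\mathfrak f^*\otimes U$ is diagonalizable with real eigenvalues. On the Fourier mode $\mu\neq0$, the eigenvalues of $L_h$ therefore have imaginary part $2\pi\langle\mu,h\rangle$. Their inverses grow at most polynomially in $\mu$. So $L_h$ is bijective, and Lemma 2.2 applies again. ∎

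### 3.4 The cohomology of a graded pair

**Theorem 3.5.** *For every graded pair, every $a\ge0$ and every $\gamma\in\mathbb R^r$,*
$$H^\bullet\big(\mathfrak f,\;C^\infty(M)\otimes S^a(\mathfrak g/\mathfrak f)\otimes\mathbb R_{\chi_\gamma}\big)\cong\Lambda\mathfrak t^*\otimes H^\bullet(\mathfrak m_0)^{\otimes2}\otimes H^\bullet\big(\mathfrak n,S^a(\mathfrak m/\mathfrak n)\big)_\gamma .$$
*In particular,*
$$H^\bullet_{std}(F\oplus F^*)\cong\Lambda\mathfrak t^*\otimes H^\bullet(\mathfrak m_0)^{\otimes2}\otimes H^\bullet\big(\mathfrak n,S(\mathfrak m/\mathfrak n)\big)_0 ,$$
*where $\mathfrak m/\mathfrak n$ has degree 2, and $\phi$ is the inclusion of the $S^0$ summand.*

*Proof.* By Proposition 3.4 we may drop the factor $C^\infty(M)$. We treat all $a$ together. By (3.1), the remaining complex is
$$\Lambda\mathfrak t^*\otimes C_1\otimes C_2\otimes C_3\otimes\mathbb R_{\chi_\gamma},$$
where
$$C_1=C(\mathfrak n,S(\mathfrak m/\mathfrak n)),\qquad C_2=C(\mathfrak m_\le,S(\mathfrak m/\mathfrak m_\le)),\qquad C_3=C(\mathfrak m_\ge,S(\mathfrak m/\mathfrak m_\ge)).$$
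The algebra $\mathfrak t$ acts diagonalizably on this complex and trivially on its cohomology. We may therefore pass to the $\mathfrak t$-invariant subcomplex. There the differential is that of $C_1\otimes C_2\otimes C_3$, extended by zero on $\Lambda\mathfrak t^*$.

Consider a tensor whose factors have weights $\gamma_1,\gamma_2,\gamma_3$. Since $h_1+h_2+h_3=0$ is the only relation defining $\mathfrak t$, this tensor is invariant if and only if
$$\gamma_1-\gamma=\gamma_2=\gamma_3 .$$
Every generator of $C_2$ has $\tau\ge0$, and every generator of $C_3$ has $\tau\le0$. In both cases equality holds only for the generators in $\mathfrak m_0^*$. Thus $\gamma_2=\gamma_3$ forces the second and third factors to lie in the subcomplexes $\Lambda\mathfrak m_0^*=C(\mathfrak m_0,\mathbb R)$. Then $\gamma_2=\gamma_3=0$ and $\gamma_1=\gamma$.

The Künneth formula gives the first assertion. The second follows from Lemma 3.2. ∎

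**Example 3.6.** Take $r=1$, let $\mathfrak m=\mathbb Q$ have weight 1, and let $\mathfrak n=0$. We obtain a foliation of codimension two on a closed 5-manifold with $H^\bullet_{std}=H^\bullet_{naive}=\Lambda(\mathbb R^2)$. So $\phi$ can be an isomorphism although the anchor is nowhere surjective.

**Remark 3.7.** In each degree, the right-hand side of Theorem 3.5 is the cohomology of a finite-dimensional complex with rational coefficients. Every Betti number of $F\oplus F^*$ is therefore finite and can be computed from the graded pair.

## 4 Courant algebroids of Diophantine equations

### 4.1 The graded pair of a polynomial

Let $P\in\mathbb Z[k_1,\dots,k_n]$ with $n\ge1$. Fix a pencil $B_0,\dots,B_n$ of size $\ell$ for $P$, and put $W=\mathbb Q^\ell$. Define rational vector spaces
$$V=\operatorname{span}(x_1,\dots,x_n,\varepsilon)\oplus y(W)\oplus\bigoplus_{i=1}^ny_i(W),\qquad \mathfrak b^*=e(W)\oplus\bigoplus_{i=1}^ne_i(W).$$
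Here $y(W),y_i(W),e(W),e_i(W)$ are copies of $W$, with elements written $y(w)$ and so on. Let $\mathfrak b$ be the dual of $\mathfrak b^*$.

Define operators $X_1,\dots,X_n$ on $V$ and on $\mathfrak b^*$ by
$$X_ix_i=\varepsilon,\qquad X_i\,y(w)=y_i\big((B_0+B_i)w\big),\qquad X_i\,e(w)=e_i(w),$$
and by zero on all other generators. All products $X_iX_j$ vanish. Define $\delta\colon V\to V\otimes\mathfrak b^*$ by $\delta x_i=\delta\varepsilon=0$ and
$$\delta y(w)=\varepsilon\,e(B_0w)+\sum_ix_i\,e_i(B_iw),\qquad \delta y_i(w)=\varepsilon\,e_i(w).$$

Let $X_i$ act on tensor products as a derivation. Then $X_i\delta=\delta X_i$: on $y(w)$ both sides give $\varepsilon\,e_i((B_0+B_i)w)$, and on the other generators both vanish.

Let $b\in\mathfrak b$ act on $V$ by $(1\otimes b)\delta$. The product of two such operators is zero. The identity $X_i\delta=\delta X_i$ says that the commutator of $X_i$ with the action of $b$ is the action of $-b\circ X_i$. Hence $V$ is a module over the Lie algebra
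$$\mathfrak n=\operatorname{span}(X_1,\dots,X_n)\ltimes\mathfrak b,\qquad [X_i,X_j]=[\mathfrak b,\mathfrak b]=0,\quad [X_i,b]=-b\circ X_i .$$

Put $\mathfrak m=\mathfrak n\ltimes V$, with $V$ an abelian ideal. This Lie algebra is nilpotent. Indeed, the bracket is homogeneous for the following positive degrees:

- degree 1 for $X_i$, $y(W)$ and the duals of the $e_i(W)$;
- degree 2 for $x_i$, $y_i(W)$ and the dual of $e(W)$;
- degree 3 for $\varepsilon$.

The weights we need are different from these degrees.

**Definition 4.1.** The *graded pair of $P$* is $(\mathfrak m,\mathfrak n)$ with the following weights in $\mathbb Z^2$. The weights of $\mathfrak b$ are opposite to those of $\mathfrak b^*$.

| $x_i$ | $\varepsilon,\ X_i$ | $e(W)$ | $e_i(W),\ y(W)$ | $y_i(W)$ |
|---|---|---|---|---|
| $(0,0)$ | $(1,0)$ | $(0,1)$ | $(1,1)$ | $(2,1)$ |

There is also a *third weight*. It is $1$ on $x_1$, it is $-1$ on $X_1$, $e_1(W)$ and $y_1(W)$, and it is $0$ on the other generators.

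The defining formulas are homogeneous for all three weights, and $\mathfrak m/\mathfrak n=V$.

**Proposition 4.2.** *Put $\gamma=(1-n,1)$.*

1. *$H^\bullet(\mathfrak n,SV)_0=\mathbb R$, spanned by the constant $1$.*
2. *$H^\bullet(\mathfrak n,SV)_{-\gamma}=0$.*
3. *$H^\bullet(\mathfrak n,SV)_\gamma$ has a basis consisting of two classes for each $k\in Z(P)$. They lie in $H^n(\mathfrak n,S^aV)$ and $H^{n+1}(\mathfrak n,S^aV)$, where $a=|k|-n+1\ge1$. Both have third weight $k_1$.*

*Proof.* Let $\xi^i$ be dual to $X_i$. The complex is
$$\Lambda(\xi^1,\dots,\xi^n)\otimes\Lambda\mathfrak b^*\otimes SV,\qquad d=\sum_i\xi^iX_i+\delta ,$$
with $\delta$ extended as an odd derivation. The second weight of a monomial is its number of factors of type $e,e_i,y,y_i$. It is never negative, which proves (2).

A monomial of weight zero has no such factor, and its degree in $\varepsilon$ equals its degree in the $\xi^i$. The weight zero part is therefore generated by the $x_i$ and the elements $\varepsilon\xi^i=dx_i$. It is the polynomial de Rham complex of $\mathbb R^n$, which proves (1).

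A monomial of weight $\gamma$ has exactly one factor of type $e,e_i,y,y_i$. Let $g\in\{0,1,2\}$ be the first weight of that factor, let $u$ be the exponent of $\varepsilon$, and let $v$ be the number of the $\xi^i$ that do not occur. The first weight of the monomial is $g+u+v-n$. So $g+u+v=1$.

Put $\Xi=\xi^1\cdots\xi^n$. Let $\Xi_i$ be the product with $\xi^i$ omitted, with the sign chosen so that $\xi^i\Xi_i=\Xi$. The part of weight $\gamma$ is then spanned by the following elements, where $f\in\mathbb R[x_1,\dots,x_n]$ and $w\in W$:
$$\text{cochain degree }n:\qquad f\,\Xi_i\,e(w),\qquad f\,\Xi\,y(w);$$
$$\text{cochain degree }n+1:\qquad f\,\Xi\,e_i(w),\qquad f\varepsilon\,\Xi\,e(w).$$
The differential is
$$d\big(f\,\Xi_i\,e(w)\big)=f\,\Xi\,e_i(w)+(\partial_if)\,\varepsilon\,\Xi\,e(w),\tag{4.1}$$
$$d\big(f\,\Xi\,y(w)\big)=(-1)^n\Big(f\varepsilon\,\Xi\,e(B_0w)+\sum_ix_if\,\Xi\,e_i(B_iw)\Big).\tag{4.2}$$

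By (4.1), $d$ is injective on the span of the elements $f\,\Xi_i\,e(w)$. The image of that span is complementary to the span of the elements $f\varepsilon\,\Xi\,e(w)$. The first span and its image form an acyclic subcomplex, and we divide by it. In the quotient,
$$f\,\Xi\,e_i(w)\equiv-(\partial_if)\,\varepsilon\,\Xi\,e(w).$$
By (4.2), the quotient complex is, up to sign, the endomorphism
$$f\otimes w\longmapsto f\otimes B_0w-\sum_i\partial_i(x_if)\otimes B_iw$$
of $\mathbb R[x]\otimes W$.

Index the monomials as $f=x_1^{k_1-1}\cdots x_n^{k_n-1}$ with $k\in\mathbb Z^n_{>0}$. Then $\partial_i(x_if)=k_if$, so the endomorphism acts on $f\otimes W$ as the matrix $B(k)$. Its kernel and cokernel there have dimension one if $P(k)=0$, and vanish otherwise.

Finally, $f\,y(w)$ and $f\varepsilon$ have symmetric degree $|k|-n+1$. The third weights of $f$ and $\Xi$ are $k_1-1$ and $1$. This proves (3). ∎

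### 4.2 Generalized exact Courant algebroids

**Theorem 4.3.** *Let $P\in\mathbb Z[k_1,\dots,k_n]$ have a pencil of size $\ell$. There is a foliation $F$ on a closed connected manifold of dimension $6(n+1)(\ell+1)+4$ such that $E_P=F\oplus F^*$ satisfies*
$$\Pi_{naive}(E_P)=(1+t)^{2n+4},$$
$$\Pi_{std}(E_P)=(1+t)^{2n+4}\Big(1+(1+t)\sum_{k\in Z(P)}t^{2|k|-n+3}\Big).$$
*The map $\phi$ is injective. It is an isomorphism if and only if $Z(P)$ is empty.*

*Proof.* Take the graded pair of $P$, with $r=2$. Adjoin to both $\mathfrak m$ and $\mathfrak n$ a central element $c$ of weight $\gamma=(1-n,1)$. The enlarged Lie algebra has dimension $2(n+1)(\ell+1)$, so Section 3.2 yields a manifold of the stated dimension.

The weight zero subalgebra is abelian with basis $x_1,\dots,x_n$, and $\dim\mathfrak t=4$. Hence $\Lambda\mathfrak t^*\otimes H^\bullet(\mathfrak m_0)^{\otimes2}$ has Poincaré series $(1+t)^{2n+4}$.

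The dual vector $c^*$ is closed and has weight $-\gamma$. Therefore
$$H^\bullet(\mathfrak n\oplus\mathbb Rc,\,SV)_0=H^\bullet(\mathfrak n,SV)_0\ \oplus\ c^*\cdot H^\bullet(\mathfrak n,SV)_\gamma .$$
By Proposition 4.2 the first summand is $\mathbb R$. In the second, each $k\in Z(P)$ contributes one class of total degree
$$1+n+2(|k|-n+1)=2|k|-n+3$$
and one class in the next degree. None of these classes belongs to $S^0V$. Theorem 3.5 now gives all the assertions. ∎

**Example 4.4.** The polynomial $P=k_2-k_1^2$ has the pencil $B(k)=\begin{pmatrix}k_2&k_1\\k_1&1\end{pmatrix}$. We obtain a regular Courant algebroid on a closed 58-manifold with
$$\Pi_{std}=(1+t)^8\Big(1+(1+t)\sum_{j\ge1}t^{2j^2+2j+1}\Big).$$
Its Betti numbers are bounded. Its cohomology is nonzero in infinitely many degrees and vanishes on arbitrarily long intervals of degrees.

In the next statement, a Courant algebroid is specified by the rational structure constants and the weights of a graded pair. The choices in Section 3.2 can be made algorithmically, and by Theorem 3.5 they do not affect the cohomology groups.

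**Corollary 4.5.** *There is an integer $d$ with the following property. For each of the conditions below, no algorithm decides whether a given generalized exact Courant algebroid $E=F\oplus F^*$ on a closed connected $d$-manifold satisfies it.*

1. *The map $\phi\colon H^\bullet_{naive}(E)\to H^\bullet_{std}(E)$ is an isomorphism.*
2. *The space $H^\bullet_{std}(E)$ is finite-dimensional.*
3. *The algebra $H^\bullet_{std}(E)$ is finitely generated.*
4. *The series $\Pi_{std}(E)$ is a rational function.*

*Proof.* For the Courant algebroids of Theorem 4.3 we have (1) ⇒ (2) ⇒ (3) ⇒ (4). The last implication is the Hilbert–Serre theorem. It therefore suffices to find a computable sequence of them, all of one dimension, for which (1) holds outside a noncomputable set and (4) fails on that set.

Choose a recursively enumerable set $\Sigma$ that is not computable, and let $P$ represent it as in Theorem 2.3. For $s\in\mathbb Z_{>0}$ put
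$$P_s(k_2,\dots,k_n,a,b)=P(s,k_2,\dots,k_n)^2+(k_2+\dots+k_n+a+b-b^2)^2 .$$
Apply Lemma 2.5 with $s$ as a further variable, and then substitute its value. This gives pencils of one size for all $P_s$. The Courant algebroids $E_{P_s}$ thus form a computable sequence on manifolds of one dimension $d$.

If $s\notin\Sigma$, then $Z(P_s)$ is empty and (1) holds.

If $s\in\Sigma$, every element of $Z(P_s)$ has coordinate sum $b^2$. Every sufficiently large $b$ occurs, since we can solve for $a>0$. Hence $\Pi_{std}(E_{P_s})$ has infinitely many nonzero coefficients and arbitrarily long runs of zero coefficients. The coefficients of a rational function eventually satisfy a linear recurrence, so this series is not rational. Thus (4) fails. ∎

**Remark 4.6.** Suppose that ZFC is consistent. The set of $s$ for which ZFC proves that $\phi$ is an isomorphism for $E_{P_s}$ is recursively enumerable and disjoint from $\Sigma$. It cannot be the whole complement of $\Sigma$. So there is a foliation of a closed manifold for whose double the naive and standard cohomologies agree, although ZFC does not prove this.

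### 4.3 Matched pairs

The Courant algebroid $E_\chi$ of Definition 3.1 is the orthogonal sum of $F\oplus F^*$ and a bundle $L\oplus L^*$ of abelian quadratic Lie algebras. Here $L$ is the trivial line bundle with the flat connection $d+\chi$. The two summands form a matched pair in the sense of [Gr, Chapter 4]. By varying this connection we obtain the phenomena above on a single foliated manifold.

**Theorem 4.7.** *Let $\Sigma\subset\mathbb Z_{>0}$ be recursively enumerable. There is a family of regular Courant algebroids $E_s$, $s\in\mathbb R$, on a closed connected manifold, with the following properties.*

1. *The vector bundle, the inner product and the anchor are independent of $s$. The bracket is an affine function of $s$.*
2. *All Betti numbers are finite, and those of the naive cohomology are independent of $s$.*
3. *The map $\phi$ is an isomorphism for $E_s$ if and only if $s\notin\Sigma$.*

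*Proof.* Let $P$ represent $\Sigma$ as in Theorem 2.3. Take the graded pair of $P$ with all three weights, so that $r=3$. Put
$$\gamma_s=(1-n,\,1,\,s),\qquad E_s=E_{\chi_{\gamma_s}} .$$
Property (1) holds by construction.

Now $\dim\mathfrak t=6$, and $\mathfrak m_0$ is abelian with basis $x_2,\dots,x_n$. So $\Lambda\mathfrak t^*\otimes H^\bullet(\mathfrak m_0)^{\otimes2}$ again has Poincaré series $(1+t)^{2n+4}$.

The exterior algebra in Lemma 3.2 consists of trivial modules in degrees 0 and 2 and the two modules $\mathbb R_{\chi_{\pm\gamma_s}}$ in degree 1. Apply Theorem 3.5 and Proposition 4.2 to each of them. The weight $-\gamma_s$ contributes nothing, and the weight $\gamma_s$ selects the zeros of $P$ with $k_1=s$. We find
$$\Pi_{std}(E_s)=(1+t)^{2n+4}\Big(1+t^2+(1+t)\sum_{k\in Z(P),\ k_1=s}t^{2|k|-n+3}\Big).$$
The naive cohomology is the direct summand with Poincaré series $(1+t)^{2n+4}(1+t^2)$. This proves (2) and (3). ∎
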